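\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\ann}{ann}
\newcommand{\gh}{\ensuremath{\mathcal{GH}}}
\newcommand{\D}{\ensuremath{\mathcal{D}}}
\newcommand{\thickS}{\ensuremath{\mathbf{thick}\langle S\rangle}}

\begin{document}

\title[The Generating Hypothesis and Regular Rings]{The Generating Hypothesis and Von Neumann Regular Rings: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P42; Secondary: 18G80, 16E50}

\begin{abstract}
In this paper, we give a short proof of a theorem of Lockridge: for an object $S$ of a triangulated category whose graded endomorphism ring is commutative and lies in degree zero, Freyd's generating hypothesis is equivalent to the von Neumann regularity of that ring. Necessity follows from one divisibility criterion, applied twice. Sufficiency follows from Gaussian elimination. The proof uses only the long exact sequences of a cofiber sequence. It quotes no result from ring theory and does not require infinite coproducts.
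\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper goes back to a conjecture that Freyd published in 1966 (\cite[\S 9]{freyd}).

\begin{conjecture}[The Generating Hypothesis]
Stable homotopy is a faithful functor on the category of finite spectra.
\end{conjecture}

\noindent The same question can be asked in any triangulated category, and it has been answered in many algebraic ones; see \cite{ma-xu} for a recent account. Let $\D$ be a triangulated category with a chosen object $S$. We call the objects $\Sigma^nS$, $n\in\mathbb{Z}$, \emph{spheres}, and we put $\pi_nX=[\Sigma^nS,X]$. We write $\thickS$ for the smallest class of objects that contains $S$ and is closed under $\Sigma^{\pm1}$, retracts, and cofibers.

\begin{defn}
A map $f$ in $\D$ is a \emph{ghost} if $\pi_*f=0$. We say that \gh\ \emph{holds in} $\D$ if every ghost between objects of $\thickS$ is zero.
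\end{defn}

Recall that a ring is \emph{(von Neumann) regular} if the equation $xyx=x$ has a solution $y$ for each element $x$. Our purpose is to reprove the following result of Lockridge (\cite[Theorem A]{lockridge}). The original statement also asks that $\D$ have arbitrary coproducts, which we will not need.

\begin{thmA}
Suppose that the ring $R=\pi_*S$ is commutative and concentrated in degree zero. Then \gh\ holds in $\D$ exactly when $R$ is regular.
\end{thmA}

\noindent Taking $S=R$ in the derived category of $R$ gives the best known case.

\begin{cor}
Homology is faithful on perfect complexes over a commutative ring exactly when the ring is regular.
\end{cor}

We now compare our argument with the earlier ones. To show that \gh\ implies regularity, Lockridge proves two separate criteria. The Nilpotence Criterion (\cite[2.5]{lockridge}) comes from a ghost self map of a cofiber, obtained by filling in a map of cofiber sequences. The Annihilator Criterion (\cite[2.7]{lockridge}) adapts an argument of Freyd. A proposition on commutative rings (\cite[3.2]{lockridge}) then combines the two. Our observation is that Freyd's argument suffices by itself, provided its target is allowed to vary. We apply it once to the fiber of $x\colon S\to S$ and once to $S$, and the result is $x=yx^2$. The closest precedent is due to Hovey, Lockridge, and Puninski, who work with chain complexes in the derived category of a ring. They show that \gh\ makes the homology of a perfect complex FP-injective (\cite[2.5]{hlp}), and they apply this to modules of cycles in order to bound the weak dimension of the ring. Our Divisibility Criterion is the one-element case of their result, stated for any triangulated category.

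The earlier proofs of the converse rest on the module theory of regular rings. In \cite[3.5, 3.6]{lockridge}, one uses that all modules are flat and that finitely presented flat modules are projective. The resulting decompositions are realized in $\D$ by splitting idempotents, and the proof ends with a Whitehead theorem and the five lemma. The proof in \cite[1.3]{hlp} uses similar facts to decompose chain complexes. The simplest proof we know of is that of Bohmann and May (\cite[\S\S 2, 3]{bohmann-may}), which treats this direction only. They identify $[K,X]$ with $\bigoplus_iH_iX\otimes_RH^iK$, using the five lemma and the flatness of all modules over a regular ring.

We work directly from the equation $xyx=x$, so that flatness, projectivity, tensor products, and idempotent splitting play no part. Two known elementary facts take their place, and we prove both in the form required. The first is von Neumann's theorem that matrices over a regular ring are regular; the device of passing from $h$ to $h-hch$ in its proof is that of Brown and McCoy (\cite{brown-mccoy}). The second describes the cofiber of a map $f$ satisfying $fgf=f$, and it can be found in \cite[8.5]{dss}. Our contribution to this direction is only to note that nothing else is needed, and to arrange the elimination as a single step that also handles retracts.

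In \S 2 we prove the Divisibility Criterion and deduce that regularity is necessary. In \S 3 we prove that it is sufficient. These two sections contain the whole proof of Theorem A, and in them $R=\pi_*S$ is assumed to be commutative and concentrated in degree zero. In \S 4 we check that the same arguments give the noncommutative and graded extensions noted in \cite{lockridge}.

\section{The Divisibility Criterion}

Juxtaposition denotes composition, so $\pi_0Y$ is a right $R$-module for every object $Y$. We write $\ann(x)=\{r\in R\mid xr=0\}$. We use without comment that $[Z,-]$ and $[-,Z]$ take cofiber sequences to long exact sequences.

\begin{prop}[Divisibility Criterion]\label{div}
Assume that \gh\ holds in $\D$. Let $Y\in\thickS$, $u\in\pi_0Y$, and $a\in R$. If $u\cdot\ann(a)=0$, then $u=va$ for some $v\in\pi_0Y$.
\end{prop}

\begin{proof}
Choose a cofiber sequence
\[ F\xrightarrow{\ j\ }S\xrightarrow{\ a\ }S\longrightarrow\Sigma F. \]
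Then $F\in\thickS$, and the image of $\pi_*j$ is $\ann(a)$. The hypothesis on $u$ therefore says that $uj$ is a ghost. By \gh, $uj=0$, so $u$ factors through $a$.
\end{proof}

\begin{thm}\label{necessary}
If \gh\ holds in $\D$, then $R$ is regular.
\end{thm}

\begin{proof}
Let $x\in R$, and let $F$ be the fiber of $x\colon S\to S$. The exact sequence
\[ 0=\pi_1S\longrightarrow\pi_0F\longrightarrow R\xrightarrow{\ x\ }R \]
identifies the $R$-module $\pi_0F$ with $\ann(x)$.

Let $r\in\ann(x^2)$. Then $xr$ lies in $\ann(x)=\pi_0F$, and $xr\cdot\ann(x)=0$ by commutativity. Proposition \ref{div}, with $Y=F$, $u=xr$, and $a=x$, gives
\[ xr\in\ann(x)\cdot x=0. \]
Thus $x\cdot\ann(x^2)=0$. Now Proposition \ref{div}, with $Y=S$, $u=x$, and $a=x^2$, gives $y\in R$ such that $x=yx^2=xyx$.
\end{proof}

\begin{example}
The target $S$ alone would not be enough. Over $R=\mathbb{Z}/4$, the conclusion of Proposition \ref{div} is valid for $Y=S$, although $R$ is not regular. It fails when $Y$ is the fiber of $2$ and $u=a=2$.
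\end{example}

\section{Regular Maps}

Call a map $f\colon A\to B$ \emph{regular} if $fgf=f$ for some $g\colon B\to A$. A map between spheres is either zero or a suspension of an element of $R$. Hence, if $R$ is regular, so is every map between spheres.

Call an object $X$ \emph{split} if it is a retract of a finite wedge of spheres. Equivalently, its identity map is a finite sum
\[ 1_X=\sum_k u_kv_k,\qquad X\xrightarrow{\ v_k\ }S_k\xrightarrow{\ u_k\ }X, \]
where each $S_k$ is a sphere. The next two propositions show that, when $R$ is regular, the split objects are closed under cofibers.

\begin{prop}\label{elim}
If every map between spheres is regular, then every map $f\colon A\to B$ between split objects is regular.
\end{prop}

\begin{proof}
Write $1_A=\sum_ku_kv_k$ and $1_B=\sum_ju'_jv'_j$ as above. A map $h\colon A\to B$ has a finite matrix whose entries $h_{jk}=v'_jhu_k$ are maps between spheres, and $h=\sum_{j,k}u'_jh_{jk}v_k$. Read the entries row by row, from left to right. Among all maps of the form $h=f-fgf$, choose one whose matrix begins with the longest run of zeros. We claim that $h=0$.

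If not, let $h_{jk}$ be the first nonzero entry, and choose $b$ with $h_{jk}bh_{jk}=h_{jk}$. Put $c=u_kbv'_j$ and $h'=h-hch$. Since $h=f(1-gf)=(1-fg)f$, we have
\[ h'=f-f\bigl(g+(1-gf)c(1-fg)\bigr)f, \]
so $h'$ is again of the permitted form. Its entries are
\[ h'_{lm}=h_{lm}-h_{lk}\,b\,h_{jm}. \]
This is zero for $(l,m)=(j,k)$. It is also zero at every earlier position: there $h_{lm}=0$, and either $l<j$, so that $h_{lk}=0$, or $l=j$ and $m<k$, so that $h_{jm}=0$. Thus $h'$ begins with a longer run of zeros than $h$, a contradiction.
\end{proof}

\begin{prop}\label{cone}
The cofiber of a regular map $f\colon A\to B$ is a retract of $B\vee\Sigma A$.
\end{prop}

\begin{proof}
Let $fgf=f$, put $e=\Sigma(1-gf)$, and consider the cofiber sequence
\[ A\xrightarrow{\ f\ }B\xrightarrow{\ i\ }C\xrightarrow{\ p\ }\Sigma A. \]
Since $(\Sigma f)e=0$, we have $e=ps$ for some $s\colon\Sigma A\to C$. Since $(\Sigma f)p=0$, we have $ep=p$. Therefore $p(1-sp)=0$, and so $1-sp=it$ for some $t\colon C\to B$. The equation $1_C=it+sp$ exhibits $C$ as a retract of $B\vee\Sigma A$.
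\end{proof}

\begin{thm}\label{sufficient}
If $R$ is regular, then every object of $\thickS$ is split, and every ghost with domain in $\thickS$ is zero. In particular, \gh\ holds in $\D$.
\end{thm}

\begin{proof}
The class of split objects contains $S$ and is closed under $\Sigma^{\pm1}$, finite wedges, and retracts. By Propositions \ref{elim} and \ref{cone}, it is closed under cofibers as well, so it contains $\thickS$. If $f$ is a ghost whose domain $X$ is split, with $1_X=\sum_ku_kv_k$, then $f=\sum_k(fu_k)v_k=0$.
\end{proof}

Theorems \ref{necessary} and \ref{sufficient} together prove Theorem A.

\section{Variations}

We now drop the standing assumptions on $\pi_*S$. For any object $Y$, make $\pi_*Y$ a graded right $\pi_*S$-module by setting $u\cdot r=u\circ\Sigma^nr$ for $u\in\pi_nY$. Call the graded ring $\pi_*S$ \emph{regular} if, for all $d$ and all $x\in\pi_dS$, the equation $x\cdot y\cdot x=x$ has a solution $y\in\pi_{-d}S$. The following statement recovers \cite[3.9, 3.11]{lockridge}.

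\begin{prop}\label{graded}
If the graded ring $\pi_*S$ is regular, commutative or not, then every object of $\thickS$ is split and \gh\ holds in $\D$. Conversely, if \gh\ holds in $\D$ and $\pi_*S$ is commutative and concentrated in even degrees, then $\pi_*S$ is regular.
\end{prop}

\begin{proof}
Regularity of $\pi_*S$ says precisely that every map between spheres is regular. This is the only property of $S$ used in \S 3, so the first assertion follows.

For the second, let $Y\in\thickS$, $u\in\pi_nY$, and $a\in\pi_dS$, with $u\cdot\ann(a)=0$. The proof of Proposition \ref{div}, applied to the fiber of $\Sigma^{n-d}a\colon\Sigma^nS\to\Sigma^{n-d}S$, shows that $u=v\cdot a$ for some $v\in\pi_{n-d}Y$. Now let $x\in\pi_dS$ with $d$ even, and let $F$ be the fiber of $\Sigma^{-d}x\colon S\to\Sigma^{-d}S$. For even $n$, the sequence
\[ 0=\pi_{n+d+1}S\longrightarrow\pi_nF\longrightarrow\pi_nS\xrightarrow{\ x\ }\pi_{n+d}S \]
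is exact, so the even part of $\pi_*F$ is $\ann(x)$. If $r\in\ann(x^2)$ is homogeneous, then $x\cdot r$ lies in this even part and is killed by $\ann(x)$. Hence $x\cdot r=v\cdot x$ with $v\in\pi_*F$ of even degree. Then $v\in\ann(x)$, so $x\cdot r=0$. Thus $x\cdot\ann(x^2)=0$, and taking $Y=S$ gives $x=y\cdot x^2=x\cdot y\cdot x$.
\end{proof}

\begin{remark}
Neither hypothesis on $\pi_*S$ in the second assertion can simply be removed. A noncommutative ring that is not regular, but whose derived category satisfies \gh, is constructed in \cite[\S 3]{hlp}. Also, \gh\ holds in the stable module category of $\mathbb{Z}/3$ over $\mathbb{F}_3$ (\cite[1.1]{bccm}). There $\pi_*S$ is the Tate cohomology ring, which is graded commutative but has a nonzero element of odd degree whose square is zero, and so is not regular.
\end{remark}

\end{document}
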